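\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Picard Groups via Curves]{Picard Groups of Simply Connected Regular
Varieties via Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kindler's theorem that a regular variety over an
algebraically closed field has finitely generated Picard group if it has no
nontrivial abelian \'etale $\ell$-coverings, for one prime $\ell$ different from
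the characteristic. The proof uses neither alterations nor any form of the
N\'eron--Severi theorem, and the only Picard schemes in it are those of smooth
curves.
\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p\geq 0$ and a prime
$\ell\neq p$. Consider a regular $k$-variety $U$ for which
$\pi_1(U)^{\ab,(\ell)}$, the maximal abelian pro-$\ell$ quotient of the \'etale
fundamental group, is trivial. When $U$ has a regular compactification $X$, one
sees quickly that $\Pic U$ is finitely generated: the Picard variety of $X$ has
no $\ell$-torsion and therefore vanishes, so $\Pic U$ is a quotient of the
N\'eron--Severi group of $X$. For $p>0$ such an $X$ is not known to exist.
Kindler showed that the conclusion holds regardless.

\begin{theorem}[{\cite[Thm.~1.1]{Kin11}}]\label{thm:main}
Let $U$ be a regular connected scheme of finite type over $k$ with
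$\pi_1(U)^{\ab,(\ell)}=1$. Then $\Pic U$ is a finitely generated group.
\end{theorem}

In \cite{Kin11} the scheme $U$ is also assumed to be separated, which we will
not need. The proof given there replaces $X$ by a hypercovering built from de
Jong's alterations. It relies on cohomological descent, on the representability
and structure of the simplicial Picard functor, and on a simplicial version of
the N\'eron--Severi theorem.

The quickest other route we know is to take $X$ merely normal and to quote the
structure theorem for its class group, as stated in \cite[Thm.~17]{Kol18}: the
algebraically trivial classes $\Cl^0X$ are the points of an abelian variety, and
$\Cl X/\Cl^0X$ is finitely generated. This moves the whole difficulty into the
quoted theorem. Its first half requires the Albanese and Picard varieties of a
singular variety. Its second half is N\'eron's theorem of the base for Weil
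divisors \cite{Ner52}, which is proved in \cite{LN59} by way of Chow's
$K/k$-trace, and in \cite{Kah06} by way of alterations.

Both routes first construct the continuous part of a Picard group, and use the
hypothesis at the end to show that this part is zero. We use the hypothesis at
the beginning, and then no such construction is needed. It implies that $U$ has
no nonconstant map to a Jacobian, so line bundles on $U$ do not move in
one-parameter families. Fiber $U$ birationally in curves, and let $J$ be the
Jacobian of the generic fiber. The rational points of $J$ do not move either.
Those of bounded height are parametrized by a scheme of finite type over $k$, so
there are only finitely many, and infinite descent finishes the proof.

The idea of applying descent to the Jacobian of a generic curve is due to
N\'eron \cite{Ner52} and Lang--N\'eron \cite{LN59}, and this is the earlier work
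closest to ours. The individual steps below are classical in nature. Our point
is that, taken in this order, they bypass the trace, the Albanese and Picard
varieties and the theorem of the base, and become short enough to be given in
full. Section \ref{sec:abelian} lists the results we quote and carries out the
descent. Section \ref{sec:picard} proves Theorem \ref{thm:main}.

For completeness, Section \ref{sec:stratified} recalls how the theorem yields
the application for which it was first proved.

\begin{theorem}[{\cite[Thm.~1.2]{Kin11}}]\label{thm:strat}
Suppose that $p>0$, and let $U$ be a regular connected scheme of finite type
over $k$ with $\pi_1(U)^{\ab,(\ell)}=1$ for all primes $\ell\neq p$. Then $U$
carries no nontrivial stratified line bundle.
\end{theorem}

Kindler returns to this statement in \cite[\S3]{Kin13}, where he also credits
Conrad with pointing out a relevant result of Lang.

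\section{Abelian Varieties over Rational Function Fields}\label{sec:abelian}
A \emph{curve} over a field will always be smooth, projective and geometrically
connected. Let $K=k(t_1,\dots,t_m)$, with $m\geq0$. The \emph{height} $h(P)$ of
a point $P\in\PP^N(K)$ is the least $d$ such that $P=(f_0:\dots:f_N)$ for
polynomials $f_i\in k[t_1,\dots,t_m]$ of degree at most $d$. This is the usual
Weil height for the function field of $\PP^m_k$.

Apart from Bertini's theorem and basic facts about divisors, the proof of
Theorem \ref{thm:main} draws on the following standard results.

\begin{theorem}\label{thm:facts}\leavevmode
\begin{enumerate}
\item\label{f:jac} Let $C$ be a curve with a rational point over a field $E$.
The functor $S\mapsto\Pic(C\times_ES)/\Pic S$ on $E$-schemes is represented by a
separated group scheme $\Pic_{C/E}$. Its neutral component, the Jacobian, is an
abelian variety and classifies the line bundles of degree $0$, see
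\cite[8.1/4, 9.2/3, 9.3/1]{BLR90}.
\item\label{f:mult} An abelian variety $A$ has a symmetric very ample line
bundle $H$, and $[r]^*H\cong H^{\otimes r^2}$. If $r$ is invertible in the base
field, then $[r]:A\to A$ is an \'etale $A[r]$-torsor, see
\cite[\S\S6--7]{Mum70}.
\item\label{f:height} If $A\subset\PP^N_K$ is an abelian variety and $\OO_A(1)$
is symmetric, then there is a quadratic form $\hat h:A(K)\to\R$ such that
$h-\hat h$ is bounded. This is the N\'eron--Tate height, obtained from the
theorem of the cube, see \cite[Ch.~5, \S3]{Lan83} or \cite[\S9.2]{BG06}.
\item\label{f:join} Any two $k$-points of an irreducible quasi-projective
$k$-variety $W$ lie in the image of a morphism $T^\circ\to W$, where $T^\circ$
is a dense open subset of a curve $T$ over $k$. This follows by normalization
from \cite[\S6, Lemma]{Mum70}.
\item\label{f:finite} For a separated $k$-scheme $Y$ of finite type, the group
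$H^2_{\et}(Y,\mu_\ell)$ is finite, see \cite[Cor.~1.10]{Del77}.
\end{enumerate}
\end{theorem}

The next statement is the easy case of the Lang--N\'eron theorem, the one
without a constant part. We prove it directly.

\begin{proposition}\label{prop:descent}
Let $A$ be an abelian variety over $K=k(t_1,\dots,t_m)$ such that
\begin{itemize}
\item[(a)] for every curve $T$ over $k$, every $K$-morphism $T_K\to A$ is
constant on the subset $T(k)$ of $T_K(K)$, and
\item[(b)] the group $A(K)/\ell A(K)$ is finite.
\end{itemize}
Then $A(K)$ is finitely generated.
\end{proposition}

\begin{proof}
Embed $A$ in $\PP^N_K$ by a symmetric line bundle, and choose homogeneous
equations for it with coefficients in $k[t]=k[t_1,\dots,t_m]$. We first show
that for each $d$, only finitely many points of $A(K)$ have height at most $d$.

The tuples $(f_0,\dots,f_N)$ of polynomials of degree at most $d$ form an affine
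space over $k$. Substitute such a tuple in the equations of $A$, and set the
coefficient of each monomial in $t$ equal to zero. This defines a closed
subscheme, and we let $W$ be the complement of the origin in it. The points of
height at most $d$ form the image of
\[ e:W(k)\longrightarrow A(K),\qquad (f_0,\dots,f_N)\longmapsto(f_0:\dots:f_N).\]
The entries of the universal tuple lie in $\OO(W)[t]$, so they are functions on
$W_K$. They satisfy the equations of $A$ and have no common zero on
$W(k)\subset W_K(K)$. Thus $e$ is induced by a $K$-morphism to $A$ from an open
subset of $W_K$ containing $W(k)$.

Let $w,w'\in W(k)$ lie on the same irreducible component, and join them by
$T^\circ\to W$ as in Theorem \ref{thm:facts}\,(\ref{f:join}). By composition we
get a morphism to $A$ from an open subset of $T_K$ containing $T^\circ(k)$. As
$A$ is proper, it extends to the curve $T_K$, and (a) gives $e(w)=e(w')$. Since
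$W$ has finitely many components, the image of $e$ is finite.

Now let $\hat h$ be as in Theorem \ref{thm:facts}\,(\ref{f:height}). It is a
quadratic form which is bounded below, hence nonnegative. So
$\|P\|:=\hat h(P)^{1/2}$ satisfies the triangle inequality and
$\|\ell P\|=\ell\|P\|$. We have just seen that every ball
$S_c=\{P:\|P\|\leq c\}$ is finite. By (b), we can choose $c$ such that $S_c$
maps onto $A(K)/\ell A(K)$. We claim that $S_c$ generates $A(K)$. If not, take
$P\notin\langle S_c\rangle$ with $\|P\|$ minimal, which is possible because
balls are finite. Write $P=Q+\ell P'$ with $Q\in S_c$. Then
$P'\notin\langle S_c\rangle$, and since $\|P\|>c$,
\[ \|P'\|\leq\frac{\|P\|+c}{\ell}<\|P\|. \]
This contradicts the choice of $P$.
\end{proof}

\section{The Picard Group of a Variety without Abelian
$\ell$-Coverings}\label{sec:picard}
In this section $U$ is a regular connected $k$-scheme of finite type, so it is
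smooth and integral. On regular integral noetherian schemes we identify line
bundles with Weil divisor classes. The fundamental group enters only through
the following well-known observation.

\begin{lemma}\label{lem:constant}
If $\pi_1(U)^{\ab,(\ell)}=1$, then every morphism $g$ from $U$ to an abelian
variety $A$ over $k$ is constant.
\end{lemma}

\begin{proof}
The pullback of $[\ell^r]:A\to A$ along $g$ is an \'etale torsor under a finite
abelian $\ell$-group, so it is trivial. Hence for each $r$ we have
$g=[\ell^r]\circ g_r$ with $g_r:U\to A$.

Suppose that $g$ is not constant. Then it takes different values at two
$k$-points of an affine open subset, and we join these by $T^\circ\to U$ as in
Theorem \ref{thm:facts}\,(\ref{f:join}). The maps $T^\circ\to A$ induced by $g$
and $g_r$ extend to $\bar g,\bar g_r:T\to A$, and $\bar g$ is not constant. For
$H$ symmetric and ample on $A$, we get
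\[ 0<\deg\bar g^*H=\ell^{2r}\deg\bar g_r^*H\qquad\text{for all }r. \]
But no positive integer is divisible by every power of $\ell$.
\end{proof}

Next we fiber $U$ in curves. The construction is a simple form of the one behind
Artin's elementary fibrations \cite[XI, \S3]{SGA4}.

\begin{lemma}\label{lem:fibration}
Let $n=\dim U\geq1$. There exist a smooth integral $k$-variety $Y$ birational to
$U$, a dense open subset $B\subset\A^{n-1}_k$, and a smooth projective morphism
$f:Y\to B$ which has a section and whose fibers are curves.
\end{lemma}

\begin{proof}
Let $X$ be a normal variety birational to $U$, embedded as a closed subvariety
of a projective space. Its singular locus has dimension at most $n-2$. By
Bertini's theorem \cite[Cor.~6.11]{Jou83}, general linear forms
$s_1,\dots,s_{n-1}$ therefore cut out a smooth connected curve $\Gamma$ contained
in the smooth locus of $X$. (For $n=1$ we have $\Gamma=X$.) Choose a linear form
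$s_0$ which is not identically zero on $\Gamma$, and a point $z\in\Gamma(k)$
with $s_0(z)=0$. Consider the closed subscheme
\[ X':=\{s_1=t_1s_0,\ \dots,\ s_{n-1}=t_{n-1}s_0\}\subset X\times\A^{n-1}_k. \]
The projection $f:X'\to\A^{n-1}_k$ is projective, it has the section
$t\mapsto(z,t)$, and $f^{-1}(0)=\Gamma$.

By the Jacobian criterion, $f$ is smooth of relative dimension $1$ along
$\Gamma$. Being proper, it is so over an open neighborhood $B$ of $0$. Since
$h^0(\Gamma,\OO_\Gamma)=1$, semicontinuity allows us to shrink $B$ so that all
fibers over $B$ are geometrically connected. Then $Y:=f^{-1}(B)$ is smooth and
connected, hence integral. On its nonempty open subset $s_0\neq0$ we have
$t_i=s_i/s_0$, so this subset is isomorphic to an open subset of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n=\dim U\geq1$. Take $f:Y\to B$ as in Lemma
\ref{lem:fibration}. Its generic fiber $C$ is a curve with a rational point over
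$K=k(t_1,\dots,t_{n-1})$. Let $J$ be the Jacobian of $C$.

\emph{Reduction to $J(K)$.} The schemes $U$ and $Y$ have a common dense open
subscheme $V$. The restriction maps from $\Pic U$ and $\Pic Y$ to $\Pic V$ are
surjective, and their kernels are generated by the finitely many prime divisors
outside $V$. So it is enough to show that $\Pic Y$ is finitely generated.

The restriction $\Pic Y\to\Pic C$ is surjective as well, and its kernel is
generated by the prime divisors which do not dominate $B$. Such a divisor is
contained in $f^{-1}(D)$ for a prime divisor $D\subset B$. As $f$ is smooth with
connected fibers, $f^{-1}(D)$ is integral, so the divisor equals $f^*D$. It is
principal because $\Pic B=0$. Hence
\[ \Pic Y\cong\Pic C\cong\Z\oplus J(K), \]
and it remains to check that $J$ satisfies the two conditions of Proposition
\ref{prop:descent}.

\emph{Condition} (a). Let $T$ be a curve over $k$. By Theorem
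\ref{thm:facts}\,(\ref{f:jac}), a $K$-morphism $\varphi:T_K\to J$ is given by a
line bundle $\mathcal L$ on $C\times_KT_K=C\times_kT$. We exchange the roles of
the two factors: as a family of line bundles on $T$, the bundle $\mathcal L$
defines a $k$-morphism $\psi:C\to\Pic_{T/k}$.

Let $\eta=\Spec k(U)$ be the common generic point of $C$ and $U$. Taking the
closure of a divisor, we extend $\mathcal L|_{\eta\times T}$ to a line bundle on
the regular scheme $U\times_kT$. Thus $\psi|_\eta$ extends to a morphism
$U\to\Pic_{T/k}$. This morphism lands in one connected component, which is a
translate of the Jacobian of $T$, so it is constant by Lemma
\ref{lem:constant}. Let $M\in\Pic T$ be its value. Since $C$ is integral and
$\Pic_{T/k}$ is separated, $\psi$ is the constant morphism with value $M$. This
means that $\mathcal L\cong L\boxtimes M$ for a line bundle $L$ on $C$.
Therefore $\varphi(x)=[L]$ for all $x\in T(k)$.

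\emph{Condition} (b). The group $J(K)/\ell J(K)$ is a direct summand of
$\Pic Y/\ell\Pic Y$. The Kummer sequence embeds the latter in
$H^2_{\et}(Y,\mu_\ell)$, which is finite by Theorem
\ref{thm:facts}\,(\ref{f:finite}).
\end{proof}

\begin{remark}
The proof applies to any regular connected $U$ of finite type over $k$ which
satisfies the conclusion of Lemma \ref{lem:constant}.
\end{remark}

\section{Stratified Line Bundles}\label{sec:stratified}
Now let $p>0$, and write $F$ for the absolute Frobenius of $U$. By a theorem of
Katz \cite[Thm.~1.3]{Gie75}, a stratified line bundle on $U$ amounts to a
sequence of line bundles $(L_i)_{i\geq0}$ with isomorphisms
$\sigma_i:F^*L_{i+1}\to L_i$. It is trivial if the $L_i$ have global generators
$e_i$ with $\sigma_i(F^*e_{i+1})=e_i$. The deduction below follows
\cite[\S4]{Kin11}, which in turn adapts an argument of Esnault and Mehta
\cite{EM10}.

\begin{proof}[Proof of Theorem \ref{thm:strat}]
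For $r$ prime to $p$ we have $H^1_{\et}(U,\mu_r)=0$. By the Kummer sequence,
$\Pic U$ has no $r$-torsion, and every unit on $U$ is an $r$-th power. The
divisor of a unit on a normal projective model of $U$ is thus divisible by all
such $r$, hence zero. So $\OO(U)^\times=k^\times$.

The class of $L_i$ is divisible by every power of $p$ in $\Pic U$, which is
finitely generated by Theorem \ref{thm:main}. It therefore has finite order
prime to $p$, and so it is trivial. Choose a generator $e_0$ of $L_0$. Given
$e_i$, any generator $e$ of $L_{i+1}$ satisfies $\sigma_i(F^*e)=\lambda e_i$ for
some $\lambda\in k^\times$, and we take $e_{i+1}:=\lambda^{-1/p}e$.
\end{proof}

\end{document}
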